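# A short proof of the Martinelli–Toninelli mixing bound for the two-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinelli and Toninelli proved that low-temperature Glauber dynamics in an $L\times L$ square, with random boundary conditions favouring one phase, mixes in time $\exp(cL^\varepsilon)$. We give a short proof. The idea is to prove more: only three sides need to favour the phase, and the fourth may be arbitrary. This statement follows from a single induction on the area, in which all initial configurations are treated alike. The proof works for every $\beta>\beta_c$ and also gives the bound $L^{O(\log L)}$ of Lubetzky, Martinelli, Sly and Toninelli.

## 1. Introduction

Consider the heat-bath dynamics, with rate one per site, for the Ising model in an $L\times L$ square with boundary condition $\tau$. Let $\mu_t^\sigma$ be its law at time $t$ started from $\sigma$, and let $\pi^\tau$ be the Gibbs measure. Let $T_{\rm mix}$ be the first time at which $\max_\sigma\|\mu^\sigma_t-\pi^\tau\|\le 1/(2e)$ in total variation.

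**Theorem MT** [MT, Theorem 1.6]. *Let $\beta$ be large, $\varepsilon>0$ and $L=2^n-1$. Suppose that the law $\mathbf P$ of $\tau$ satisfies one of the following, possibly with plus and minus interchanged:*

1. *it is stochastically dominated by the minus phase;*
2. *it is dominated by the minus phase on the union of three sides, and dominates the plus phase on the fourth.*

*There is $c=c(\beta,\varepsilon)>0$ such that, with $t_L=\exp(cL^\varepsilon)$, both $\mathbf E\|\mu^\pm_{t_L}-\pi^\tau\|$ and $\mathbf P(T_{\rm mix}\ge t_L)$ are at most $\exp(-cL^{\varepsilon^2/16})$.*

### Previous work

Theorem MT improved Martinelli's bound $\exp(L^{1/2+o(1)})$ for the plus boundary condition [M]. Its proof alternates between two inductive statements, treats the plus and minus initial states separately, and needs further arguments to reach each kind of square. Its equilibrium estimates rest on cluster expansions for interfaces.

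Lubetzky, Martinelli, Sly and Toninelli [LMST] modified this scheme and proved sharp new interface estimates. They obtained time $L^{O(\log L)}$, with error $O(1/L)$, for all $\beta>\beta_c$. To my knowledge this is the best time bound for these random boundary conditions.

Ganguly and Gheissari [GG] recently proved polynomial mixing for all $\beta>\beta_c$, using weak Poincaré inequalities, the renewal structure of the interface and local limit theorems. Their main theorems concern the deterministic plus and diagonal Dobrushin boundary conditions. We do not recover their polynomial bound.

### Results

Fix $\beta>\beta_c$ and let $\nu$ be the minus phase on $\Omega=\{\pm1\}^{\mathbb Z^2}$. Unless stated otherwise, the constants $c,C>0$ depend only on $\beta$ and may change from line to line.

For finite $V$ and $\eta\in\Omega$, let $\pi_V^\eta$ be the Gibbs measure on configurations equal to $\eta$ off $V$. Let $t_{\rm rel}(V,\eta)$ be the inverse spectral gap of its heat-bath dynamics. The outer boundary $\partial R$ of a rectangle $R$ has four sides. Write $\partial'R$ for the union of the North, East and West sides, and define

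$$t^*(R,\omega)=\max\{t_{\rm rel}(R,\eta):\ \eta\le\omega\text{ on }\partial'R\}.$$

The South side of $\eta$ is unconstrained. By construction, $t^*(R,\omega)$ is an increasing function of the spins of $\omega$ on $\partial'R$.

**Theorem 1.** *For every $L\ge2$, every $w\ge\log L$ and every rectangle $R$ with sides at most $L$,*

$$\nu\big(t^*(R,\cdot)>L^{Cw}\big)\le e^{-w}.$$

**Corollary 2.** *Suppose that, on the union of some three sides of the square, $\mathbf P$ is dominated by the minus phase or dominates the plus phase. Then for $L\ge 2$, $w\ge\log L$ and $t\ge L^{Cw}$, both $\mathbf E\max_\sigma\|\mu_t^\sigma-\pi^\tau\|$ and $\mathbf P(T_{\rm mix}\ge t)$ are at most $e^{-w}$.*

*Proof.* By symmetry, assume domination by $\nu$ on $\partial'R$, where $R$ is the square. Since $t_{\rm rel}\le t^*$ and $t^*$ is increasing, Theorem 1 gives $t_{\rm rel}(R,\tau)\le L^{Cw}$ outside an event of $\mathbf P$-probability at most $e^{-2w}$. Now use the standard bound [LP, Chapter 20]

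$$\max_\sigma\|\mu_t^\sigma-\pi_V^\eta\|\le\exp\big(C|V|-t/t_{\rm rel}(V,\eta)\big).\tag{1}$$

Outside that event, the distance at time $t/2$ is at most $e^{-3w}<1/(2e)$, provided the constant in the corollary is large enough. ∎

**Corollary 2 implies both parts of Theorem MT.** Let $\varepsilon\le1$ and $c\ge1$, and take $w=cL^{\varepsilon/2}$. For $L\ge L_0(\beta,\varepsilon)$ we have $w\ge \log L$ and $L^{Cw}\le t_L$. This gives the stronger error bound $\exp(-cL^{\varepsilon/2})$. The finitely many smaller $L$ are covered by (1) once $c$ is large. For $\varepsilon>1$, (1) and the crude bound (5) below already suffice.

Taking instead $w=\log L$ gives [LMST, Theorem 1].

### What is new

The main contribution is the proof. The statement is also stronger than Theorem MT: it allows all rectangles and an adversarial fourth side, and it has a better tail bound. Three things make the proof short.

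- Leaving the fourth side arbitrary merges the two parts of Theorem MT, the two initial states and the two inductive statements. One dynamical lemma then does everything (Lemma 3).
- Being slow, in the sense of $t^*$, is an increasing event. So only the measure $\nu$ appears in the induction, rather than classes of boundary laws.
- The effect of a wall on the interface is bounded by cutting a path at its lowest point and exchanging the pieces (Lemma 6). This needs only the two-point function in the full plane.

The recursion on scales, the use of censoring, the minus patch $\Delta$ and the spin-flipped middle block are ideas of [MT]. The use of duality and random lines in this problem comes from [LMST].

## 2. Tools

We use freely the DLR equations, Griffiths' inequalities, and the monotonicity of Gibbs measures and of the dynamics. Stochastic domination is written $\preceq$, and $|x|=|x_1|+|x_2|$. A *plus path* is a nearest-neighbour path of plus spins.

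### Three quoted results

**Censoring** [PW, Theorem 1.1]. Start a monotone spin system from its top configuration. Omitting some of a given sequence of heat-bath updates makes the final law stochastically larger. By conditioning on the clocks, the same holds in continuous time when prescribed sites are frozen during prescribed time intervals.

**Plus clusters in the minus phase.** For every site $x$,

$$\nu(\text{a plus path joins }x\text{ to a site at distance}\ge r)\le Ce^{-cr}.\tag{2}$$

For large $\beta$ this is Peierls' argument. For all $\beta>\beta_c$ see [CCS].

**The two-point function.** Put $\theta=e^{-2\beta}$ and define $\beta^*<\beta_c$ by $\tanh\beta^*=\theta$. Let $G(x)=\langle s_0s_x\rangle$ for the Ising model on $\mathbb Z^2$ at $\beta^*$. There is $m>0$ such that, for $x\neq0$,

$$c|x|^{-1/2}\,e^{-m|x_1|-Cx_2^2/|x|}\ \le\ G(x)\ \le\ e^{-m|x_1|-cx_2^2/|x|}.\tag{3}$$

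This is a weak form of the classical Ornstein–Zernike asymptotics ([MW]; [CIV, §1.1 and Theorems A, B]). These state that $c|x|^{-1/2}e^{-\xi(x)}\le G(x)\le e^{-\xi(x)}$, where the norm $\xi$ is the support function of a convex body with analytic, positively curved boundary. Thus $u\mapsto\xi(1,u)$ is even and Lipschitz, with positive second derivative. Hence $\xi(1,u)-\xi(1,0)$ is comparable to $u^2/(1+|u|)$, which gives (3) with $m=\xi(1,0)$.

### Three standard facts

**Screening** (compare [BM]). Let $J\subset\partial V$ and $U\subset V$. Write $J\leftrightarrow_V U$ if some plus path goes from $J$ to $U$ with all sites but the first in $V$. If $\eta\le\eta'$ on $\partial V$, with equality off $J$, then the marginals on $U$ satisfy

$$\|\pi_V^\eta-\pi_V^{\eta'}\|_U\le\pi_V^{\eta'}(J\leftrightarrow_VU).\tag{4}$$

Indeed, sample $\sigma\le\sigma'$ monotonically, one site at a time, exploring the plus cluster of $J$ in $\sigma'$. When the exploration ends, the unexplored region has the same boundary condition in both samples. Fill it in identically.

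**Perturbation.** Changing the Hamiltonian by at most $k$ in supremum norm changes $t_{\rm rel}$ by a factor of at most $e^{4\beta k}$. This is because variances and Dirichlet forms each change by a factor of at most $e^{2\beta k}$. In particular, flipping one boundary spin of a rectangle costs a factor of at most $e^{8\beta}$.

It follows that if $R$ has sides at most $L$, with $L\ge2$, and one side at most $k$, then

$$t_{\rm rel}(R,\eta)\le L^{Ck}\quad\text{for every }\eta.\tag{5}$$

To see this, halve $R$ by deleting at most $k$ edges, and recall that the relaxation time of a product chain is the maximum over its factors. After $\lceil\log_2L\rceil$ rounds the pieces are segments of at most $k$ sites. Deleting their edges leaves single sites, for which $t_{\rm rel}=1$.

**Censoring bounds the gap.** Let $Q$ be the transition kernel of a censored run of duration $t$. Then

$$e^{-t/t_{\rm rel}}\le\|Q(+,\cdot)-Q(-,\cdot)\|.\tag{6}$$

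To prove this, let $P_t$ be the uncensored semigroup and $\pi$ its stationary law. Increasing functions span all functions, so some increasing $f_0$ has a nonzero projection $f$ on the eigenspace of the gap. The eigenfunction $f=\lim_{s\to\infty}e^{s/t_{\rm rel}}(P_sf_0-\pi(f_0))$ is increasing (compare [N]). Censoring, applied from both extreme states, gives

$$e^{-t/t_{\rm rel}}\big(f(+)-f(-)\big)=P_tf(+)-P_tf(-)\le Qf(+)-Qf(-).$$

Since $f(+)-f(-)$ is the oscillation of $f$, (6) follows.

## 3. The dynamical lemma

We update three blocks in turn. The first pushes the configuration below a reference measure $\rho$. The other two then erase the initial condition.

**Lemma 3.** *Let $A\subset R=B_1\cup B_2$. Let $\eta,\zeta\in\Omega$ satisfy $\zeta\ge\eta$ on $\partial R$ and $\zeta=+$ on $R\setminus A$. Regard $\rho=\pi_A^\zeta$ as a law on $\{\pm1\}^R$. Let $\mathcal B\subset\{\pm1\}^R$ be an increasing event containing every $\sigma$ for which either*

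- *$t_{\rm rel}(B_i,\sigma)>T$ for some $i\in\{1,2\}$, where $\sigma$ is extended by $\eta$ off $R$; or*
- *a plus path in $R$ joins $R\setminus B_1$ to $R\setminus B_2$.*

*If $t_{\rm rel}(A,\zeta)\le T$ and $\rho(\mathcal B)\le\delta:=1/40$, then $t_{\rm rel}(R,\eta)\le C|R|T$.*

*Proof.* By (1), choose $s=C|R|T$ so that any dynamics in a subset of $R$ with relaxation time at most $T$ is within $\delta$ of equilibrium at time $s$. Keep the boundary condition $\eta$ on $\partial R$. Let $Q_0,Q_1,Q_2$ be the kernels that run the dynamics for time $s$ in $A,B_1,B_2$ respectively. Let $\Pi_i$ be the kernel that resamples $B_i$ exactly from its conditional Gibbs measure.

Call a law $\mu$ *low* if $\mu\preceq\rho$. A low law has $\mu(\mathcal B)\le\delta$, and therefore

$$\|\mu Q_i-\mu\Pi_i\|\le2\delta\qquad(i=1,2).\tag{7}$$

A single-site update preserves lowness. At a site of $A$ this follows from monotonicity and the stationarity of $\rho$. At any other site it holds because the spin there is plus under $\rho$. Since $\Pi_1$ is the long-time limit of the dynamics in $B_1$, it preserves lowness too.

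*The block $A$.* From any initial state, the outcome $X$ of $Q_0$ lies below that of the dynamics in $A$ with boundary condition $\zeta$, started from plus. So $X$ can be coupled with $Y\sim\rho$ in such a way that $X\le Y$ with probability at least $1-\delta$. The law $\mu$ of $\min(X,Y)$ is low, and is within $\delta$ of the law of $X$.

*The blocks $B_1,B_2$.* Applying (7) to $\mu$ and to $\mu\Pi_1$ gives

$$\|\mu Q_1Q_2-\mu\Pi_1\Pi_2\|\le4\delta.$$

Let $U=R\setminus B_2\subset B_1$ and $\alpha=\Pi_1(-,\cdot)$. By (4), $\|\Pi_1(\sigma,\cdot)-\alpha\|_U\le\Pi_1(\sigma,\mathcal B)$ for every $\sigma$. Since $\Pi_2(\sigma,\cdot)$ depends only on $\sigma_U$,

$$\|\mu\Pi_1\Pi_2-\alpha\Pi_2\|\le\|\mu\Pi_1-\alpha\|_U\le(\mu\Pi_1)(\mathcal B)\le\delta.$$

Thus, from every initial state, $Q=Q_0Q_1Q_2$ ends within $6\delta$ of the fixed law $\alpha\Pi_2$. As $12\delta<1/e$, (6) gives $t_{\rm rel}(R,\eta)\le3s$. ∎

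## 4. Proof of Theorem 1

Fix $L\ge2$ and an integer $w\ge\log L$. Put $d=Kw$, where the large integer $K=K(\beta)$ is chosen in Section 5. Let $R$ have width $\ell\le L$ and height $h\le L$.

Call $R$ *thin* if $\min(\ell,h)\le20d$. By (5), a thin rectangle has $t^*(R,\omega)\le L^{C_0w}$ for every $\omega$. A rectangle that is not thin is called *tall* if $h^2\ge w\ell$, and *flat* otherwise.

### The blocks

Place $R$ so that its rows are $1,\dots,h$ and $x_1=0$ is a middle column. The table defines subrectangles $A,B_1,B_2,Z$ of $R$, and a subset $\Delta$ of its South side.

| | tall, with $k=\lfloor h/4\rfloor$ | flat, with $k=\lfloor \ell/4\rfloor$ |
|---|---|---|
| $A$ | $x_2>k$ | $-k\le x_1\le k$ |
| $B_1$ | $x_2>k$ | $x_1<d$ |
| $B_2$ | $x_2<3k$ | $x_1>-d$ |
| $Z$ | $2k\le x_2\le3k$ | $-d\le x_1\le d$ |
| $\Delta$ | $\emptyset$ | $\{-2d,\dots,2d\}\times\{0\}$ |

In both cases the following hold.

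**(a)** Each of $A,B_1,B_2$ has area at most $\frac45|R|$.

**(b)** $Z\subset A$, and $\partial'B_i\subset\partial'R\cup Z$ for $i=1,2$.

**(c)** Every path in $R$ from $R\setminus B_1$ to $R\setminus B_2$ contains a path in $Z$ of diameter at least $w$.

Given $\omega\in\Omega$, let $\zeta=\zeta(\omega)$ equal $\omega$ on $\partial'R$, minus on $\Delta$, and plus everywhere else. The boundary $\partial A$ splits into $F=\partial A\cap\partial'R$, the patch $\Delta$, and a remainder $J$ on which $\zeta=+$. Put

$$g(\omega)=\pi_A^{\zeta(\omega)}(J\leftrightarrow_AZ).$$

We need one equilibrium estimate, which is proved in Section 5.

**Proposition 4.** *If $K$ is large enough, then $\nu(g)\le L^Ce^{-cw}$ in both cases.*

### The inductive step

Write $p(R,T)=\nu(t^*(R,\cdot)>T)$. We claim that, if $R$ is not thin, then for every $T$

$$p(R,e^{C_1w}T)\le p(A,T)+40\,p(B_1,T)+40\,p(B_2,T)+L^Ce^{-cw}.\tag{8}$$

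Let $\mathcal B\subset\Omega$ be the event that $t^*(B_1,\cdot)>T$, or $t^*(B_2,\cdot)>T$, or $Z$ contains a plus path of diameter at least $w$. It is increasing, and by (b) it depends only on the spins in $\partial'R\cup Z$. By (2),

$$\nu(\mathcal B)\le p(B_1,T)+p(B_2,T)+CL^2e^{-cw}.$$

Moreover,

$$\pi_A^{\zeta(\omega)}(\mathcal B)\le g(\omega)+\pi_R^\omega(\mathcal B).$$

Indeed, by (4), turning $J$ to minus changes the left side by at most $g(\omega)$. The resulting boundary condition on $\partial A$ is the lowest one that equals $\omega$ on $F$. Hence the resulting measure in $A$ is dominated by the marginal of $\pi_R^\omega$.

The $\nu$-average of the right side is $\nu(g)+\nu(\mathcal B)$. By Markov's inequality and Proposition 4, the two conditions

$$\pi_A^{\zeta(\omega)}(\mathcal B)\le1/40,\qquad t^*(A,\omega)\le T$$

hold outside a set of $\omega$ whose probability is at most the right side of (8). Fix $\omega$ satisfying both. It remains to show that $t^*(R,\omega)\le e^{C_1w}T$.

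Put $\kappa=e^{8\beta|\Delta|}\le e^{Cw}$. We first check that $t_{\rm rel}(A,\zeta)\le\kappa T$. In the tall case this holds because $\zeta=\omega$ on $\partial'A$. In the flat case, turn $\Delta$ to plus at the cost of a factor $\kappa$, so that the West, South and East sides of $A$ are plus. Then flip all spins and reflect $A$ upside down. The new boundary condition is minus on $\partial'A$, so its relaxation time is at most $t^*(A,\omega)\le T$.

Now take any $\eta$ with $\eta\le\omega$ on $\partial'R$. Let $\eta'$ be $\eta$ with $\Delta$ set to minus, so that $\eta'\le\zeta$ on $\partial R$. Apply Lemma 3 to $\eta'$ and $\zeta$, with threshold $\kappa T$, and with the event $\mathcal B$ in which the spins on $\partial'R$ are fixed to $\omega$. By (b), (c) and the definition of $t^*$, this event contains the configurations listed in the lemma. We obtain

$$t_{\rm rel}(R,\eta)\le\kappa\, t_{\rm rel}(R,\eta')\le C\kappa^2L^2T\le e^{C_1w}T.$$

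This proves (8).

### Conclusion

Let $p_j$ be the maximum of $p(R,L^{C_0w}e^{jC_1w})$ over rectangles with sides at most $L$ and area at most $(5/4)^j$. Thin rectangles contribute zero. So $p_0=0$, and (a) and (8) give

$$p_{j+1}\le81p_j+L^Ce^{-cw}.$$

Some $j\le C\log L$ covers every rectangle with sides at most $L$. Hence $p(R,L^{Cw})\le L^Ce^{-cw}$. Since $w\ge\log L$, replacing $w$ by $\lceil C'w\rceil$ for a large constant $C'$ gives Theorem 1. ∎

## 5. The equilibrium estimate

### Trails

For a finite subgraph $D$ of the square lattice, let $\langle\cdot\rangle_D$ be the Ising expectation at $\beta^*$ with free boundary. Put $s_X=\prod_{x\in X}s_x$ and $G_D(x,y)=\langle s_xs_y\rangle_D$. Vertex sets are identified with induced subgraphs, and for infinite $D$ we take the increasing limit. By Griffiths' inequalities, correlations increase with $D$, and

$$G_D(x,y)\ge G_D(x,z)G_D(z,y),\qquad G_D(x,y)\ge\theta^{\,{\rm dist}_D(x,y)}.\tag{9}$$

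The *sources* of an edge set $\Gamma$ are its vertices of odd degree. Let $\Xi_D(X)$ be the sum of $\theta^{|\Gamma|}$ over edge sets in $D$ with source set $X$. The high-temperature expansion reads $\langle s_X\rangle_D=\Xi_D(X)/\Xi_D(\emptyset)$.

Fix an order on the edges of the lattice. The *trail* of $\Gamma$ from a source $a$ is built as follows. At the current vertex, examine the unexamined edges in order until one belongs to $\Gamma$, and move along it. Stop on reaching another source. By parity the procedure never gets stuck.

The next lemma is standard in the random-line representation [PV]. We include its proof.

**Lemma 5.** *(i) Sample $\Gamma$ with source set $X\ni a$, with probability proportional to $\theta^{|\Gamma|}$. For every vertex $z$,*

$$\mathbb P(\text{the trail from }a\text{ visits }z)\le\frac{G_D(a,z)\,\langle s_Xs_as_z\rangle_D}{\langle s_X\rangle_D}.$$

*In particular, since the trail ends at another source, $\langle s_X\rangle_D\le\sum_{z\in X\setminus\{a\}}G_D(a,z)$.*

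*(ii) For vertex sets $D\subset D'$ and distinct $x,y\in D$,*

$$G_{D'}(x,y)\le G_D(x,y)+\sum_{z\in D'\setminus D}G_{D'}(x,z)G_{D'}(z,y).$$

*Proof.* An initial piece $\lambda$ of a trail determines the set $\bar\lambda$ of edges examined so far. The trail of $\Gamma$ begins with $\lambda$ exactly when $\Gamma\cap\bar\lambda=\lambda$.

(i) Assume $z\ne a$, and let $\lambda$ range over initial pieces stopped at their first visit to $z$. By Griffiths' inequality, the event has total weight

$$\sum_\lambda\theta^{|\lambda|}\,\Xi_{D\setminus\bar\lambda}(X\triangle\{a,z\})\le\langle s_Xs_as_z\rangle_D\sum_\lambda\theta^{|\lambda|}\,\Xi_{D\setminus\bar\lambda}(\emptyset).$$

The last sum counts distinct edge sets with sources $\{a,z\}$, so it is at most $\Xi_D(\{a,z\})$. Divide by $\Xi_D(X)$.

(ii) It suffices to treat finite sets. We have $G_D(x,y)=\sum_\lambda q_D(\lambda)$, summed over trails from $x$ to $y$ in $D$, where

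$$q_D(\lambda)=\theta^{|\lambda|}\,\frac{\Xi_{D\setminus\bar\lambda}(\emptyset)}{\Xi_D(\emptyset)}=\theta^{|\lambda|}\Big\langle\prod_{uv\in\bar\lambda}(1+\theta s_us_v)\Big\rangle_{D\setminus\bar\lambda}^{-1}.$$

Expanding the product and using Griffiths' inequalities gives $q_{D'}(\lambda)\le q_D(\lambda)$. So the trails that stay in $D$ contribute at most $G_D(x,y)$ to $G_{D'}(x,y)$. The other trails are bounded by (i). ∎

### A lower bound in a half-strip

The next proof uses the rearrangement behind the cycle lemma for random walks [DM].

**Lemma 6.** *Let $S=\{0,\dots,n\}\times\{0,1,\dots\}$ with $n\ge2$. For every integer $j\ge0$,*

$$G_S\big((0,0),(n,j)\big)\ge n^{-C}e^{-mn-Cj^2/n}.$$

*Proof.* Let $r=\lceil C_2(\log n+j^2/n)\rceil$ for a large constant $C_2$. If $n<4r$, then $j\le n+j^2/n\le5r$, and the bound $\theta^{n+j}\ge\theta^{9r}$ from (9) suffices.

So assume $n\ge4r$, which implies $j\le n$. Put $x=(r,0)$ and $y=(n-r,j)$. By (9), moving the endpoints to $x$ and $y$ costs a factor $\theta^{2r}$. It is therefore enough to show that $G_S(x,y)\ge e^{-mn}$.

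The constants below do not depend on $C_2$. By (3), $G(z)\le e^{-c|z|}$. So all but $Cn^2$ sites $z$ together contribute at most $e^{-mn}$ to $\sum_zG(z-x)G(y-z)$. We use this to truncate two sums.

*The floor.* Let $H_i=\{z:z_2\ge i\}$ and $H=H_0$. Applying Lemma 5(ii) to each pair $H_{i+1}\subset H_i$ with $i<0$, and summing, gives

$$G(y-x)\le G_H(x,y)+\sum_{z:\,z_2<0}G_{H_{z_2}}(x,z)\,G_{H_{z_2}}(z,y).$$

Translate the first factor by $y-z$ and the second by $x-z$. With $z'=x+y-z$, the summand becomes $G_{H_j}(z',y)\,G_H(x,z')$. Since $H_j\subset H$, this is at most $G_H(x,y)$ by (9). Hence

$$G(y-x)\le Cn^2\,G_H(x,y)+e^{-mn}.$$

*The side walls.* If $z\in H\setminus S$, then $|z_1-x_1|+|y_1-z_1|\ge n$. So Lemma 5(ii) and (3) give

$$G_H(x,y)\le G_S(x,y)+Cn^2e^{-mn}.$$

If $G_S(x,y)<e^{-mn}$, the last two bounds give $G(y-x)\le Cn^4e^{-mn}$. But (3) gives

$$G(y-x)\ge cn^{-1/2}e^{-mn+2mr-Cj^2/n}.$$

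For large $C_2$ this is a contradiction. ∎

### Proof of Proposition 4

The constants in this proof do not depend on $K$.

**Removing the randomness.** Define a rectangle $W\supset A\cup F$ and a boundary condition $\psi$ as follows.

- *Tall case.* Extend $A$ by $w$ columns on each side, and far upward. Let $\psi$ be plus on the South side of $W$ and minus elsewhere.
- *Flat case.* Extend $A$ far upward. Let $\psi$ be minus on $\Delta$ and at heights greater than $h+w$, and plus elsewhere.

In both cases $J\cup\Delta\subset\partial W$, and $\psi=\zeta$ there. The minus sites of $\psi$ on $\partial W$ are at distance at least $w$ from $F$.

The function $g$ is increasing, takes values in $[0,1]$, and depends only on the spins in $F$. Compare $\pi_W^\omega$ with $\pi_W^{\min(\omega,\psi)}\preceq\pi_W^\psi$ using (4), average over $\omega\sim\nu$, and apply (2). This gives

$$\nu(g)\le\pi_W^\psi(g)+CLe^{-cw}=\pi_W^\psi(J\leftrightarrow_AZ)+CLe^{-cw}.$$

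It remains to bound $\pi_W^\psi(J\leftrightarrow_AZ)$.

**Duality.** Let $D$ be the dual rectangle, whose vertices are the corners of the unit squares centred at the sites of $W$. Let $\Gamma$ be the set of edges of $D$ that separate unequal spins. Its source set $X$ consists of the points where $\psi$ changes sign along the boundary. Spin configurations correspond bijectively to edge sets with these sources, and have weight proportional to $\theta^{|\Gamma|}$. So $\Gamma$ has the law in Lemma 5(i). A plus path cannot cross an edge of $\Gamma$.

We take $W$ so tall that the half-strip lower bounds from Lemma 6 used below hold in $D$, up to a factor of $2$.

**Tall case.** Here $X=\{a,b\}$ consists of the two bottom corners of $D$, at distance $n=\ell+2w\le2\ell$. By Lemma 6, $G_D(a,b)\ge L^{-C}e^{-mn}$.

If $J\leftrightarrow_AZ$, then the trail from $a$ to $b$ visits one of the $n+1$ vertices $z$ at height $k$ above the bottom of $D$. Otherwise it would separate $J$ from $Z$. By Lemma 5(i) and (3),

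$$\pi_W^\psi(J\leftrightarrow_AZ)\le\sum_z\frac{G(z-a)G(b-z)}{G_D(a,b)}\le L^Ce^{-ck^2/(n+k)}\le L^Ce^{-cw}.$$

The last step uses $k^2/(n+k)\ge c\min(h^2/\ell,h)\ge cw$.

**Flat case.** Here $X=\{a,u,v,b\}$, where

$$a=(-k-\tfrac12,\ h+w+\tfrac12),\qquad u=(-2d-\tfrac12,\ \tfrac12),$$

and $b,v$ are their respective mirror images in the line $x_1=0$. The horizontal distance from $a$ to $u$ is $n=k-2d\ge\ell/10$. Flatness gives $(h+w)^2/n\le40h^2/\ell\le40w$. By Griffiths' inequality and Lemma 6,

$$\langle s_X\rangle_D\ge G_D(a,u)\,G_D(v,b)\ge L^{-C}e^{-2mn-Cw}.$$

If the trail from $a$ avoids the line $x_1=-d-\frac12$, then it ends at $u$ and separates the left half of $J$ from $Z$. That line is at horizontal distance $n+d\le L$ from $a$. Summing (3) over its vertices $z$ gives

$$\sum_zG(z-a)\le CL\,e^{-m(n+d)}.$$

Each of $z,u,v$ is at horizontal distance at least $n$ from $b$. So the last assertion of Lemma 5(i), applied at $b$, gives $\langle s_zs_us_vs_b\rangle_D\le3e^{-mn}$. The right half of $J$ is treated symmetrically. By Lemma 5(i),

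$$\pi_W^\psi(J\leftrightarrow_AZ)\le2\sum_z\frac{G(z-a)\,\langle s_zs_us_vs_b\rangle_D}{\langle s_X\rangle_D}\le L^Ce^{Cw-md}.$$

Since $d=Kw$, this is at most $L^Ce^{-w}$ once $K\ge(C+1)/m$. This proves Proposition 4, and completes the proofs of Theorem 1 and Theorem MT. ∎

## References

[BM] J. van den Berg, C. Maes, Disagreement percolation in the study of Markov fields, *Ann. Probab.* 22 (1994), 749–763.

[CCS] J. T. Chayes, L. Chayes, R. H. Schonmann, Exponential decay of connectivities in the two-dimensional Ising model, *J. Stat. Phys.* 49 (1987), 433–445.

[CIV] M. Campanino, D. Ioffe, Y. Velenik, Ornstein–Zernike theory for finite range Ising models above $T_c$, *Probab. Theory Related Fields* 125 (2003), 305–349; arXiv:math/0111274.

[DM] A. Dvoretzky, Th. Motzkin, A problem of arrangements, *Duke Math. J.* 14 (1947), 305–313.

[GG] S. Ganguly, R. Gheissari, Polynomial mixing for 2D Ising with plus boundary conditions, arXiv:2611.31180 (2026).

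[LMST] E. Lubetzky, F. Martinelli, A. Sly, F. L. Toninelli, Quasi-polynomial mixing of the 2D stochastic Ising model with "plus" boundary up to criticality, *J. Eur. Math. Soc.* 15 (2013), 339–386; arXiv:1012.1271.

[LP] D. A. Levin, Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.

[M] F. Martinelli, On the two-dimensional dynamical Ising model in the phase coexistence region, *J. Stat. Phys.* 76 (1994), 1179–1246.

[MT] F. Martinelli, F. L. Toninelli, On the mixing time of the 2D stochastic Ising model with "plus" boundary conditions at low temperature, *Comm. Math. Phys.* 296 (2010), 175–213; arXiv:0905.3040.

[MW] B. M. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.

[N] Ş. Nacu, Glauber dynamics on the cycle is monotone, *Probab. Theory Related Fields* 127 (2003), 177–185.

[PV] C.-E. Pfister, Y. Velenik, Interface, surface tension and reentrant pinning transition in the 2D Ising model, *Comm. Math. Phys.* 204 (1999), 269–312.

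[PW] Y. Peres, P. Winkler, Can extra updates delay mixing?, *Comm. Math. Phys.* 323 (2013), 1007–1016.
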